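\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\C}}
\title{A short proof of Li's bound for maximum-modulus points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an entire function whose first two nonzero Taylor terms have
degrees $m$ and $m+k$. Yunpeng Li proved that $|f|$ attains its maximum
on $|z|=r$ at no more than $2k$ points, unless $r$ belongs to a locally
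finite set, and that $2k$ is best possible. This settled the second
question of Erd\H{o}s Problem~\#1117. We give a short, self-contained
proof of the full theorem. It uses the identity theorem, the open mapping
theorem and the local normal form of a holomorphic function. The main
simplification is to continue along a ray that avoids the countably many
places where solutions can escape to infinity.
\end{abstract}

\section{The problem and the result}\label{sec:introduction}

Let $f$ be an entire function that is \emph{non-monomial}, meaning that
at least two of its Taylor coefficients at the origin are nonzero.
For $r>0$ put
\[
 M_f(r)=\max_{|z|=r}|f(z)|,\qquad
 \nu_f(r)=\#\{z:|z|=r,\ |f(z)|=M_f(r)\}.
\]
It is classical that $\nu_f(r)$ is finite, although we shall not need this.

Erd\H{o}s posed two questions about this count
\cite[Problem~2.16]{HL}, now listed as Erd\H{o}s Problem~\#1117
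\cite{EP1117}. Is it possible that
\[
 \text{(a)}\quad\limsup_{r\to\infty}\nu_f(r)=\infty,
 \qquad\text{or even that}\qquad
 \text{(b)}\quad\liminf_{r\to\infty}\nu_f(r)=\infty\,?
\]
A function with property~(a) was constructed by Herzog--Piranian
\cite{HP}, and one of finite order by Pardo-Sim\'on--Sixsmith \cite{PS}.
Gl\"ucksam--Pardo-Sim\'on \cite{GP} realized an analogue of~(b) for
points where the maximum is nearly attained. In October 2026, Li
\cite{Li} showed that (b) itself is impossible, as a consequence of the
theorem below. Our purpose is to give a simpler proof of that theorem.

\begin{theorem}[Li]\label{thm:main}
Suppose that $f(z)=z^mg(z)$, where $m\ge0$ is an integer, $g$ is entire,
and
\[
 g(z)=a_0+a_kz^k+O(z^{k+1}),\qquad k\ge1,\quad a_0a_k\ne0.
\]
Then $E_f=\{r>0:\nu_f(r)>2k\}$ has finitely many points in each bounded
interval. In particular, it is locally finite in $(0,\infty)$.
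For no $k$ can $2k$ be replaced by a smaller number.
\end{theorem}

Li states the result for compact subintervals of $(0,\infty)$. Our
argument covers small radii at no extra cost; for these, Hayman
\cite{Hayman1951} had already obtained the better bound $k$.

\begin{corollary}\label{cor:negative}
With $f$ and $k$ as above, $\liminf_{r\to\infty}\nu_f(r)\le2k$.
Thus no non-monomial entire function has property~\textup{(b)}.
\end{corollary}

\begin{proof}
Every interval $(R,R+1)$ with $R>0$ contains a radius outside $E_f$.
\end{proof}

Following Li, we work with $A(z)=zg'(z)/g(z)$ and its reflection $B$.
Consider the set $T$ of nonzero numbers $s$ that have $2k+1$
factorizations $s=zw$ with one common value $A(z)=B(w)$.
Section~\ref{sec:curves} contains an elementary lemma that passes a
holomorphic curve through a sequence of solutions of such equations.
In Section~\ref{sec:products} we use it to show that $T$ contains no
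disk, since a disk could be pushed along a suitable ray towards the
origin, near which $T$ has no points. In Section~\ref{sec:finiteness}
the same lemma shows that a bounded infinite set of exceptional radii
would produce a disk in $T$.

\section{Holomorphic curves through sequences}\label{sec:curves}

Meromorphic functions are treated as holomorphic maps into the Riemann
sphere $\Chat$; the identity theorem holds for such maps.
Recall the local normal form: if $h$ has a zero of order $d\ge1$ at $c$,
then $h=\varphi^d$ near $c$, with $\varphi$ conformal and $\varphi(c)=0$.
In particular, $h$ takes no value at more than $d$ points of a small disk
about $c$.

\begin{lemma}\label{lem:curve}
For $1\le j\le\ell$, let $h_j$ be meromorphic and nonconstant in a disk
about $c_j\in\C$. Suppose that the points
$x_n=(x_{1,n},\dots,x_{\ell,n})$ tend to $(c_1,\dots,c_\ell)$ and satisfy
\begin{equation}\label{eq:common}
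 h_1(x_{1,n})=\dots=h_\ell(x_{\ell,n}).
\end{equation}
Then, after passing to a subsequence, there are numbers $t_n\to0$ and a
holomorphic map $\gamma$ from a disk about $0$ into $\C^\ell$ such that
$\gamma(t_n)=x_n$ for all $n$.
\end{lemma}

\begin{proof}
By continuity, all $h_j(c_j)$ equal one value $p\in\Chat$. Replacing
each $h_j$ by $h_j-p$, or by $1/h_j$ if $p=\infty$, we may assume that
$p=0$. Write $h_j=\varphi_j^{d_j}$ in normal form near $c_j$, put
$N=d_1\cdots d_\ell$, and let $t_n$ be any $N$th root of the common value
in \eqref{eq:common}. Then $t_n\to0$, and for large $n$
\[
 \varphi_j(x_{j,n})=\omega_{j,n}\,t_n^{N/d_j}
\]
with $\omega_{j,n}$ a $d_j$th root of unity. Along a subsequence, each
$\omega_{j,n}$ is a constant $\omega_j$. Take
$\gamma_j(t)=\varphi_j^{-1}(\omega_jt^{N/d_j})$.
\end{proof}

In our applications the $x_n$ are distinct, and hence so are the $t_n$.
Two holomorphic maps that agree at every $t_n$ therefore agree near $0$.
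A holomorphic function that is nonzero at the $t_n$ is nonzero for all
small $t\ne0$.

\section{Logarithmic derivatives and common products}\label{sec:products}

With $g$ as in Theorem~\ref{thm:main}, put $q=2k+1$ and
\[
 g^\sharp(w)=\overline{g(\bar w)},\qquad
 A(z)=\frac{zg'(z)}{g(z)},\qquad
 B(w)=\frac{w(g^\sharp)'(w)}{g^\sharp(w)}=\overline{A(\bar w)}.
\]
The functions $A$ and $B$ are meromorphic in $\C$, and each has a zero of
order exactly $k$ at the origin. Fix $\varepsilon>0$ so that neither
takes any value at more than $k$ points of the disk $|z|<\varepsilon$.

Let $T$ be the set of $s\in\C\setminus\{0\}$ for which there exist
$p\in\Chat$ and pairs $(z_j,w_j)\in\C^2$, with $z_1,\dots,z_q$ distinct,
such that
\begin{equation}\label{eq:system}
 z_jw_j=s,\qquad A(z_j)=B(w_j)=p\qquad(1\le j\le q).
\end{equation}
The $w_j=s/z_j$ are then distinct too. At most $k$ of the $z_j$ and at
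most $k$ of the $w_j$ have modulus less than $\varepsilon$. As $q>2k$,
we can number the pairs so that $|z_1|,|w_1|\ge\varepsilon$.
Since $z_1w_1=s$, this gives
\begin{equation}\label{eq:bounded}
 |s|\ge\varepsilon^2,\qquad |z_1|,|w_1|\le|s|/\varepsilon .
\end{equation}

The other pairs need not obey such a bound. We shall see, however, that
they can escape to infinity only as $s$ approaches a point of the
\emph{countable} set
\[
 P=\{\alpha\beta:\ \alpha,\beta\in\C,\ A(\alpha)=B(\beta)=0\}.
\]

\begin{lemma}\label{lem:spread}
If $s_*\in\C\setminus P$ is an accumulation point of $T$, then $T$
contains a punctured disk about $s_*$.
\end{lemma}

\begin{proof}
Take distinct $s_n\in T$ tending to $s_*$. Let $p_n$ and
$(z_{j,n},w_{j,n})$ be corresponding solutions of \eqref{eq:system},
numbered so that \eqref{eq:bounded} holds. Passing to a subsequence, we
may assume that $(z_{1,n},w_{1,n})\to(\alpha,\beta)\in\C^2$. Then
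\[
 \alpha\beta=s_*,\qquad p_n\to p_*:=A(\alpha)=B(\beta)\in\Chat,
\]
and $p_*\ne0$ because $s_*\notin P$.

It follows that all the pairs stay bounded. Indeed, if
$z_{j,n}\to\infty$ along a subsequence, then along it
$w_{j,n}=s_n/z_{j,n}\to0$, so that $p_n=B(w_{j,n})\to0$, which is false.
The same argument with $A$ bounds $w_{j,n}$. After taking a further
subsequence, all $2q$ coordinates converge in $\C$.

Apply Lemma~\ref{lem:curve} to $q$ copies of $A$ and $q$ copies of $B$.
It provides $t_n\to0$ and functions $z_j(t),w_j(t)$, holomorphic near
$0$, with $z_j(t_n)=z_{j,n}$ and $w_j(t_n)=w_{j,n}$. Put
$s(t)=z_1(t)w_1(t)$ and $p(t)=A(z_1(t))$. The equations
\eqref{eq:system} hold at every $t_n$, hence for all small $t$.
The $z_j(t)$ are distinct and $s(t)\ne0$ at every $t_n$, hence for all
small $t\ne0$. So $s(t)\in T$ for all small $t\ne0$. Finally,
$s(t_n)=s_n$ shows that $s(t)$ is nonconstant and that $s(0)=s_*$.
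The open mapping theorem now gives the assertion.
\end{proof}

\begin{proposition}\label{prop:nodisk}
The set $T$ contains no open disk.
\end{proposition}

\begin{proof}
Suppose that it contains one. Uncountably many rays from the origin meet
this disk, so one of them, $L$, contains no nonzero point of $P$.
The accumulation points of $T$ that lie on $L$ form a nonempty closed
set. Let $s_*$ be the one nearest to the origin. By \eqref{eq:bounded},
$s_*\ne0$, and so $s_*\notin P$. By Lemma~\ref{lem:spread}, every point
close to $s_*$ is an accumulation point of $T$. Some of these points lie
on $L$ and are nearer to the origin than $s_*$, a contradiction.
\end{proof}

\section{Local finiteness and sharpness}\label{sec:finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The factor $z^m$ has constant modulus on $|z|=r$, so $\nu_f=\nu_g$.
Suppose that $E_f$ contains distinct radii $r_n$ tending to a finite
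limit. Choose distinct maximum points $z_{1,n},\dots,z_{q,n}$ of $|g|$
on $|z|=r_n$. We pass to subsequences finitely many times without
changing notation, and first arrange that each $z_{j,n}$ converges.

At a maximum point $z=re^{i\theta}$ we have $g(z)\ne0$ and
\[
 0=\frac{\partial}{\partial\theta}\log|g(re^{i\theta})|
  =-\operatorname{Im}A(z).
\]
Thus $A(z_{j,n})=B(\bar z_{j,n})$. For each $j$ in turn,
Lemma~\ref{lem:curve}, applied to the two functions $A$ and $B$, gives
numbers $u_{j,n}\to0$ and functions $Z_j,W_j$, holomorphic near $0$, with
\[
 Z_j(u_{j,n})=z_{j,n},\qquad W_j(u_{j,n})=\bar z_{j,n}.
\]
The product $h_j=Z_jW_j$ satisfies $h_j(u_{j,n})=r_n^2$, so it is
nonconstant. Hence Lemma~\ref{lem:curve} applies to $h_1,\dots,h_q$ as
well. It gives $t_n\to0$ and functions $u_j$, holomorphic near $0$, with
$u_j(t_n)=u_{j,n}$ and thus $u_j(0)=0$. The compositions
$z_j=Z_j\circ u_j$ and $w_j=W_j\circ u_j$ are holomorphic near $0$, and
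\[
 z_j(t_n)=z_{j,n},\qquad w_j(t_n)=\bar z_{j,n}.
\]

Define functions of $t$ by $s=z_1w_1$ and $G=g(z_1)g^\sharp(w_1)$.
Then $s(t_n)=r_n^2$ and $G(t_n)=M_g(r_n)^2>0$. For each $j$, the relations
\begin{equation}\label{eq:identities}
 z_jw_j=s,\qquad A(z_j)=B(w_j),\qquad g(z_j)g^\sharp(w_j)=G
\end{equation}
hold at every $t_n$, and therefore near $0$. The function $s$ is
nonconstant. For all small $t\ne0$, the numbers $s(t)$, $s'(t)$ and
$G(t)$ are nonzero and the $z_j(t)$ are distinct. For these $t$,
logarithmic differentiation of \eqref{eq:identities} yields
\[
 \frac{G'}{G}
 =A(z_j)\frac{z_j'}{z_j}+B(w_j)\frac{w_j'}{w_j}
 =A(z_j)\frac{s'}{s}.
\]
So the value $A(z_j)=B(w_j)$ does not depend on $j$, which means that
$s(t)\in T$ for all small $t\ne0$. By the open mapping theorem, $T$
contains a disk, contrary to Proposition~\ref{prop:nodisk}.

The following example shows that $2k$ cannot be lowered.
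\end{proof}

\begin{example}[Sharpness; Li \cite{Li}]\label{ex:sharp}
Let $f(z)=\exp(z^k-z^{2k}/4)=1+z^k+O(z^{2k})$. On $|z|=r$ write
$z^k=x+iy$, so that $x^2+y^2=r^{2k}$. Then
\[
 \log|f(z)|=x-\frac{x^2-y^2}{4}
 =\frac{r^{2k}+2}{4}-\frac{(x-1)^2}{2}.
\]
If $r>1$, this is largest exactly when $x=1$. That condition allows two
values of $z^k$, and hence $2k$ values of $z$. Thus $\nu_f(r)=2k$ for
every $r>1$.
\end{example}

\begin{remark}[Minimum modulus]\label{rem:minimum}
The proof used only that the chosen points on each circle are stationary
for $\theta\mapsto|g(re^{i\theta})|$ and give one nonzero value of $|g|$.
Only finitely many circles $|z|=r$ with $r$ in a bounded interval pass
through a zero of $g$. Hence there are also at most $2k$ points of
\emph{minimum} modulus on $|z|=r$, with finitely many exceptions $r$ in
each bounded interval.
\end{remark}

\section{Relation to earlier proofs}\label{sec:relation}

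The framework is Li's \cite{Li}. From that paper come the equations
\eqref{eq:system}, the count leading to \eqref{eq:bounded}, the
parametrization of solutions by normal forms, and the plan of reaching a
contradiction at small products. Lemma~\ref{lem:curve} is an elementary
case of Puiseux parametrization, or of the curve selection lemma. The
description of maximum points by analytic arcs goes back to Blumenthal
\cite{Blumenthal}, and choosing a path that misses a countable set is a
familiar device in analytic continuation. No result of these papers is
assumed above.

Three changes account for the shorter proof. Section numbers refer to the
version of \cite{Li} dated 14 October 2026. According to its Section~11,
the first version relied on a global generic-degree argument; no such
argument is needed here either.

First, Li extends analytic branches across the common value $A(0)$, where
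solutions may escape to infinity (Section~7). We observe that this can
happen only over the countable set $P$ of products, and choose a ray that
avoids it. The extension is then unnecessary.

Second, Li describes the entire local image of the correspondence,
compares its branches, counts their fibers, and studies the closure of
the set of graph points with large fibers (Sections~4--6 and~8). We work
with accumulation points of a plane set, for which one curve through one
subsequence suffices. The product is automatically nonconstant on that
curve, so the Liouville argument of Sections~2 and~8 also drops out.

Third, Li returns to circles by differentiating $M_g^2$ almost everywhere
to find a dense set of good radii, and then proves that $\nu_f$ is
constant on a short interval on either side of each radius
(Sections~9 and~10). Here both steps are replaced by differentiating
\eqref{eq:identities} along a curve through the exceptional maximum
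points themselves.

\paragraph{Assistance disclosure.}
This note was written by an AI model (Claude). The proof has not been
formally verified.

\begin{thebibliography}{9}

\bibitem{EP1117}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#1117},
\url{https://www.erdosproblems.com/1117}.

\bibitem{Blumenthal}
O.~Blumenthal, \emph{Sur le mode de croissance des fonctions enti\`eres},
Bull. Soc. Math. France \textbf{35} (1907), 213--232.

\bibitem{GP}
A.~Gl\"ucksam and L.~Pardo-Sim\'on, \emph{An approximate solution to
Erd\H{o}s' maximum modulus points problem}, arXiv:2208.11154.

\bibitem{Hayman1951}
W.~K. Hayman, \emph{A characterization of the maximum modulus of
functions regular at the origin}, J. Analyse Math. \textbf{1} (1951),
135--154.

\bibitem{HL}
W.~K. Hayman and E.~F. Lingham, \emph{Research Problems in Function
Theory (New Edition)}, arXiv:1809.07200.

\bibitem{HP}
F.~Herzog and G.~Piranian, \emph{The counting function for points of
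maximum modulus}, in Entire Functions and Related Parts of Analysis,
Proc. Sympos. Pure Math. \textbf{11}, Amer. Math. Soc., 1968, 240--243.

\bibitem{Li}
Y.~Li, \emph{Maximum-modulus points on concentric circles},
arXiv:2610.15067, version dated 14 October 2026.

\bibitem{PS}
L.~Pardo-Sim\'on and D.~J. Sixsmith, \emph{A finite-order answer to a
problem of Erd\H{o}s on maximum modulus points}, arXiv:2607.09462.

\end{thebibliography}
\end{document}
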